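# The optimal rate of convergence to the Hopf formula in nonsymmetric matrix and tensor inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Bayesian inference of matrices and tensors of fixed rank and order with independent bounded rows, we prove that the free energy is within $CN^{-1/2}$ of the Hopf formula, uniformly on compact sets of parameters. The interaction need not be symmetric or convex. This rate is attained at every first-order phase transition. In the $L^\infty_tL^1_h$ norm we obtain the rate $N^{-2/3}$. For the rank-one nonsymmetric model with general priors, we replace the term $K^{2/3}$ in H.-B. Chen's theorem by $(K+N^{-1/2})$ times a logarithm.

## 1. Model and results

Fix an order $p\ge1$, block sizes $d=d_1+\dots+d_\nu$, a matrix $A$ with $d^p$ rows, and $\rho\geq 1$. Let $N\ge1$. The signal is a random block-diagonal $n\times d$ matrix
$$X=\operatorname{diag}(X^{(1)},\dots,X^{(\nu)}),\qquad X^{(a)}\in\mathbb R^{n_a\times d_a},\qquad |X|^2\le\rho N,$$
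with law $P$. Dot products and norms are entrywise. Let $\mathcal S$ be the space of symmetric $d\times d$ matrices with this block structure, $\mathcal S_+$ its positive semidefinite cone, and $B_M=\{h\in\mathcal S_+:\operatorname{tr}h\le M\}$. Put
$$\phi_0(x)=N^{-(p-1)/2}x^{\otimes p}A,\qquad H(q)=(AA^\top)\cdot q^{\otimes p}.$$

For $t\ge0$ and $h\in\mathcal S_+$ we observe $Y=\phi(X)+G$, where $\phi(x)=(\sqrt{2t}\,\phi_0(x),\,x\sqrt{2h})$ and $G$ is an independent standard Gaussian vector. Define
$$Z=\int e^{\phi(x)\cdot Y-|\phi(x)|^2/2}P(dx),\qquad F(t,h)=\frac{\log Z}N,\qquad u=\mathbb EF,\qquad \psi=u(0,\cdot).$$
The Hopf formula for the equation $\partial_tf=H(\nabla f)$ with $f(0,\cdot)=\psi$ is
$$f(t,h)=\sup_{z\in\mathcal S_+}\{z\cdot h-\psi^*(z)+tH(z)\},\qquad \psi^*(z)=\sup_{y\in\mathcal S_+}\{z\cdot y-\psi(y)\}.$$

With one block, this is the model of [3, 4]. It includes nonsymmetric matrices whose two factors are correlated row by row.

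**Chen's model** [1] is the case $\nu=p=2$, $d_1=d_2=1$, $A=e_1\otimes e_2$, $N=\sqrt{n_1n_2}$ and $n_1\asymp n_2$. There one observes $\sqrt{2t/N}\,X^{(1)}X^{(2)\top}$ in Gaussian noise, $H(q)=q_1q_2$, and $u$ is the function $\overline F_n$ of [1].

Fix $M\ge1$. Let $c_0\ge\rho$ bound $|H(r)|$ for $|r|\le\rho$ and $\operatorname{tr}\nabla H$ on $B_\rho$. Set
$$\Omega=B_{10dc_0M},\qquad K=\sup_{[0,M]\times\Omega}(\operatorname{Var}F)^{1/2}.$$
Constants $C$ depend only on $M,\rho,p,d,A$ and the constants in the stated hypotheses.

### Previous results

Miolane [8] found the limit for nonsymmetric matrices with i.i.d. factors. The best error bounds I know are the following.

- Chen [1] bounds the $L^\infty_tL^1_h$ error in his model by $C(\mathcal L+N^{-1}+\mathcal K^{2/3}+\mathcal K)$. Here $\mathcal L$ is the error in the initial condition, and $\mathcal K$ is the larger version of $K$ with the supremum inside the expectation. For i.i.d. and spherical priors this gives the rate $(\log N/N)^{1/3}$, and $(\log N/N)^{1/9}$ in the uniform norm.
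- Reeves [2] obtains the uniform rate $N^{-1/5}$ for $p=2$ and independent bounded rows.
- Chen and Xia [3] obtain $N^{-1/14}$ in $L^\infty_tL^1_h$ for certain tensors. For general interactions, [4, 5] identify the limit without a rate.
- For the *symmetric rank-one* model, El Alaoui and Krzakala [6] obtain $(\log N)/\sqrt N$, using the convexity of $H$. Corrections of order $1/N$ are known for that model at certain fixed parameters away from phase transitions [7].

### New results

**Theorem 1.** *Suppose that $n\le\rho N$ and that the rows of $X$ are independent and have norm at most $\rho$.*

*(a) On $[0,M]\times B_M$,*
$$-CN^{-1}\le u-f\le CN^{-1/2}.$$

*(b) We have*
$$\sup_{t\le M}\int_{B_M}|u-f|\,dh\le CN^{-2/3}.$$

*(c) Consider a sequence of such models with $N\to\infty$ and $\psi$ independent of $N$. If $f(\cdot,h)$ is not differentiable at some $t>0$, then*
$$u(t,h)-f(t,h)\asymp N^{-1/2}.$$
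*This occurs at $h=0$ in Chen's model with a bounded i.i.d. prior.*

**Theorem 2.** *In Chen's model, let $X^{(1)}$ and $X^{(2)}$ be independent, with otherwise arbitrary laws. Write $\psi(h)=\psi_1(h_1)+\psi_2(h_2)$ and $\kappa=K+N^{-1/2}$. Then $u\ge f$, and the following hold.*

*(a) $\sup_{t\le M}\int_{B_M}(u-f)\,dh\le C\kappa\log(2+1/\kappa)$.*

*(b) If $\psi_1'',\psi_2''\le L$, then $u-f\le C\kappa\log(2+1/\kappa)$ on $[0,M]\times B_M$.*

*(c) If in addition $P$ satisfies a Poincaré inequality with constant $\Lambda$, then the bounds of Theorem 1(a),(b) hold. This applies to spherical priors.*

Replacing $\psi$ by a limiting initial condition $\tilde\psi$, as in [1], changes $f$ by at most $\sup_\Omega|\psi-\tilde\psi|$ (Lemma 4). In Chen's i.i.d. example with $n_1/n_2\to\alpha$, the uniform error is therefore $O(|n_1/n_2-\alpha|+N^{-1/2})$.

I do not claim that the exponent $2/3$ is optimal. I also do not track the dependence of $C$ on $M$ and $d$, which is explicit in [1] and [2] respectively.

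The proof has two main parts. Section 3 shows that where $u$ is touched from above by a paraboloid of curvature $1/\lambda$, the error in the equation is of order $(N^{-1/2}/\lambda)^{4/3}$, away from the boundary of $\mathcal S_+$. Section 4 builds a comparison function with curvature $O(1/(T-t))$ that needs no convexity of $H$. Because $4/3>1$, integrating in time produces no logarithm.

We use the Gaussian Poincaré, Gaussian logarithmic Sobolev and Efron–Stein inequalities freely [12].

## 2. Preliminaries

To any bounded feature map $\phi$, associate the kernel $k(x,x')=\frac12\phi(x)\cdot\phi(x')$. The joint law of $X$, $Z$ and the posterior depends only on $k$. Observations with independent noises add their kernels. Our model has kernel
$$k_{t,h}=N\big(tH(R)+h\cdot R\big),\qquad R=x^\top x'/N.$$

Write $\langle\cdot\rangle$ for the average over independent posterior samples $x^1,x^2,\dots$, and $\chi_{ij}=\chi(x^i,x^j)$. Along $(1-\theta)k_0+\theta k_1$, with $\dot k=k_1-k_0$ and $\chi$ bounded,
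$$\frac{d}{d\theta}\mathbb E\log Z=\mathbb E\langle\dot k_{12}\rangle,\qquad
\frac{d}{d\theta}\mathbb E\langle\chi_{12}\rangle=2\mathbb E\big\langle\chi_{12}(\dot k_{12}-\dot k_{13}-\dot k_{24}+\dot k_{34})\big\rangle. \tag{1}$$
These are the standard consequences of Gaussian integration by parts and the Nishimori identity.

The function $u$ is $C^1$ and jointly convex, and $(\partial_tu,\nabla u)$ is nondecreasing in the semidefinite order [4, Section 2]. By (1),
$$\partial_tu=\mathbb E\langle H(R)\rangle\in[0,c_0],\qquad \nabla u=\mathbb E\langle R\rangle\in B_\rho,$$
$$\partial_I^2u=\tfrac2N\mathbb E|\Sigma|^2,\qquad \partial_t^2u=\tfrac2N\mathbb E|\Sigma_0|^2. \tag{2}$$
Here $\partial_I$ differentiates in $h$ along the identity matrix, and $\Sigma,\Sigma_0$ are the posterior covariance matrices of $x$ and $\phi_0(x)$.

Kronecker products of positive semidefinite matrices are positive semidefinite. Hence $H\ge0$ and $\nabla H\in\mathcal S_+$ on $\mathcal S_+$. Since $H(r^\top)=H(r)$, the derivative of $H$ at $q\in\mathcal S$ in any block-diagonal direction $r$ is $\nabla H(q)\cdot r$. Taylor's formula gives
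$$|\partial_tu-H(\nabla u)|\le CV,\qquad V:=\mathbb E\langle|R-\nabla u|^2\rangle. \tag{3}$$
Also $f\ge\psi$, so $u-f\le c_0t$.

The next lemma is the easy direction of the formula; compare [2, 4, 6].

**Lemma 3.** *In Theorem 1, $u\ge f-Ct/N$. In Theorem 2, $u\ge f$.*

*Proof.* Let $\varepsilon_0=\sup_y|\partial_tu(0,y)-H(\nabla\psi(y))|$. With independent rows, $NR$ is a sum of independent bounded terms at $t=0$, so (3) gives $\varepsilon_0\le C/N$. In Theorem 2, the two diagonal entries of $R$ are independent at $t=0$, so $\varepsilon_0=0$.

Let $z\in\mathcal S_+$ have $\psi^*(z)<\infty$, and let $\epsilon>0$. The function $(z-\epsilon I)\cdot y-\psi(y)$ has a maximizer $y\in\mathcal S_+$. At this point $\nabla\psi(y)\ge z-\epsilon I$ and $\nabla\psi(y)\cdot y=(z-\epsilon I)\cdot y$. The tangent plane of $u$ at $(0,y)$ gives
$$u(t,h)\ge-\psi^*(z)+(z-\epsilon I)\cdot h+t\big(H(z)-C\epsilon-\varepsilon_0\big).$$
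Let $\epsilon\to0$. ∎

**Lemma 4.** *Let $J$ be convex and continuous on $B_\rho$, with $\max_{z\in B_\rho}\{z\cdot y-J(z)\}=\psi(y)$ for $y\in\Omega$. Then, on $[0,M]\times B_M$,*
$$f_J(t,h):=\max_{z\in B_\rho}\{z\cdot h-J(z)+tH(z)\}\le f(t,h).$$
*If $\tilde\psi$ is a pointwise limit of initial conditions and $\tilde f$ is its Hopf formula, then $|f-\tilde f|\le\sup_\Omega|\psi-\tilde\psi|$ on the same set.*

*Proof.* Let $z$ attain $f_J(t,h)$, and put $y=h+t\nabla H(z)$. By first-order optimality and the convexity of $J$, the point $z$ maximizes $z'\cdot y-J(z')$ over $B_\rho$. So the convex function $y'\mapsto\psi(y')-z\cdot y'+J(z)$ vanishes at $y$. It is nonnegative on $\Omega$, which is a neighbourhood of $y$ in $\mathcal S_+$, and hence on all of $\mathcal S_+$. Thus $\psi^*(z)=J(z)$, proving the first claim.

The same argument applies to $\tilde\psi$ with $J(z)=\max_{y\in\Omega}\{z\cdot y-\tilde\psi(y)\}$, because $\tilde\psi$ has a subgradient in $B_\rho$ at every point. We have $\psi^*\ge J-\sup_\Omega|\psi-\tilde\psi|$ on $B_\rho$, and $\psi^*=\infty$ on $\mathcal S_+\setminus B_\rho$. Therefore $f\le\tilde f+\sup_\Omega|\psi-\tilde\psi|$. Now exchange $\psi$ and $\tilde\psi$. ∎

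## 3. The variance of the overlap

Let $m=\langle x\rangle$ and $Q=\langle R\rangle=m^\top m/N$. Then
$$V=\mathbb E\langle|R-Q|^2\rangle+\mathbb E|Q-\mathbb EQ|^2.$$

**Lemma 5.** *If $h\ge\delta I$ with $\delta>0$, then $\mathbb E\langle|R-Q|^2\rangle\le CN^{-1}(\partial_I^2u+\delta^{-1})$.*

*Proof.* Index columns by $a,b$, and write $\hat x=x-m$. Then
$$N(R-Q)_{ab}=\hat x_a\cdot\hat x'_b+m_a\cdot\hat x'_b+\hat x_a\cdot m_b.$$
The first term has posterior second moment $\operatorname{tr}(\Sigma_{aa}\Sigma_{bb})\le|\Sigma|^2$.

For the other terms, realize the observation so that it contains $Y'=\sqrt{2\delta}X+U$, with $U$ an independent standard Gaussian matrix. The Jacobian of $m_a$ in $Y'_b$ is $\sqrt{2\delta}\,\Sigma_{ab}$. Estimate $m_a\cdot X_b$ by the statistic
$$(2\delta)^{-1/2}\big(m_a\cdot Y'_b-\operatorname{div}_{Y'_b}m_a\big).$$
Its error is $(2\delta)^{-1/2}(m_a\cdot U_b-\operatorname{div}_{U_b}m_a)$. For a smooth vector field $w$, Gaussian integration by parts gives
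$$\mathbb E(w\cdot U_b-\operatorname{div}w)^2=\mathbb E|w|^2+\mathbb E\operatorname{tr}\big((\nabla w)^2\big).$$
The posterior mean has the smallest mean squared error, so
$$\mathbb E\langle(m_a\cdot\hat x_b)^2\rangle\le\rho N/(2\delta)+\mathbb E|\Sigma|^2.$$
Conclude with (2). ∎

Next we compare $Q$ with the change in $\log Z$ caused by an additional observation. A variance inequality in this spirit appears in [2]. We need bounds on both tails at a prescribed value of $h$.

Let $v\in\mathbb R^d$ be a unit vector supported in one block. Starting from the model at $(t,h_0)$, add the observation $Y'=\sqrt{2\delta}Xv+U$. This produces the model at $h_1=h_0+\delta vv^\top$. Subscripts $0,1$ refer to these two coupled models. Set
$$Q_j=|\langle xv\rangle_j|^2/N,\qquad D=(\log Z_1-\log Z_0)/(N\delta).$$

**Lemma 6.** *We have*
$$\mathbb E(Q_0-\mathbb ED)_+^2\le\operatorname{Var}D,\qquad \mathbb E(\mathbb ED-Q_1)_+^2\le4\operatorname{Var}D+\frac{16\rho}{N\delta}.$$

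*Proof.* Condition on the first observation $Y_0$. Then $N\delta D=\varphi(Y')$, where $e^\varphi$ is the conditional density of $Y'$ with respect to the standard Gaussian measure $\pi$. The function $\varphi$ is convex, and $|\nabla\varphi(Y')|^2=2N\delta Q_1$.

Relative entropy with respect to $\pi$ is at least half the squared norm of the mean. Hence $\mathbb E[D\mid Y_0]\ge Q_0$, which proves the first bound.

For the second, fix $a\in[0,\rho]$ and let $S=\{|\nabla\varphi|^2\le2N\delta a\}$. If $S$ is nonempty, let $\tilde\varphi$ be the supremum of the tangent planes of $\varphi$ at points of $S$. Then $\tilde\varphi\le\varphi$, with equality on $S$, and $\tilde\varphi$ is $\sqrt{2N\delta a}$-Lipschitz. As in Herbst's argument, the logarithmic Sobolev inequality gives
$$\frac{d}{dr}\Big(\frac1r\log\int e^{r\tilde\varphi}d\pi\Big)\le N\delta a.$$
Integrate from $1$ to $1+\epsilon$, use $\int e^{\tilde\varphi}d\pi\le1$, and average over $Y_0$. This yields
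$$\mathbb E\big[e^{\epsilon N\delta D}\mathbf 1_{Q_1\le a}\big]\le e^{\epsilon(1+\epsilon)N\delta a}.$$
Markov's inequality with $\epsilon=s/(2\rho)$ gives $\mathbb P(Q_1\le a,\ D\ge a+s)\le e^{-N\delta s^2/(4\rho)}$. This also holds trivially for $a<0$.

Since $\mathbb ED\le\rho$, we may take $a=\mathbb ED-2s$ and obtain
$$\mathbb P(Q_1\le\mathbb ED-2s)\le\mathbb P(D<\mathbb ED-s)+e^{-N\delta s^2/(4\rho)}.$$
Integrate against $8s\,ds$ over $s>0$. ∎

Define
$$\omega_\delta(t,h)=\partial_Iu(t,h+\delta I)-\partial_Iu(t,h-\delta I)\in[0,\rho].$$
Consider the following hypothesis on the law of the observation.

**(P)** For $t\le M$, $h\in\Omega$, and any observation $Y$ with kernel $k_{t,h}$, every smooth Lipschitz function $\chi$ satisfies $\operatorname{Var}\chi(Y)\le C\,\mathbb E|\nabla\chi(Y)|^2$.

**Proposition 7.** *Let $t\le M$ and $0<\delta\le1$. If $h\pm\delta I\in\Omega$, then*
$$V\le C\big(N^{-1}\partial_I^2u+\omega_\delta^2+(K^2+N^{-1})\delta^{-2}\big). \tag{4}$$
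*If (P) holds and $h\pm3\delta I\in\Omega$, then*
$$V\le C\big(N^{-1}\partial_I^2u+\omega_{3\delta}^2+\delta^2+(N\delta^2)^{-2}\big). \tag{5}$$

*Proof.* Fix finitely many vectors $v$ as above such that the matrices $vv^\top$ span $\mathcal S$. Apply the first bound of Lemma 6 with $h_0=h$, and the second with $h_1=h$. In each case $\mathbb ED$ is a difference quotient of $u$. By monotonicity of $\nabla u$, it lies within $\omega_\delta$ of $v^\top(\mathbb EQ)v$. Together with Lemma 5, this gives
$$V\le C\big(N^{-1}\partial_I^2u+\omega_\delta^2+(N\delta)^{-1}+\max\operatorname{Var}D\big), \tag{6}$$
where the maximum is over these finitely many increments. Since $\operatorname{Var}D\le4K^2/\delta^2$, we obtain (4).

Now assume (P). Applied to $\log Z$, it gives $K^2\le C/N$. Next apply it to $\log Z_1-\log Z_0$ as a function of $(Y_0,Y')$. The squared gradient in $Y'$ is at most $2\rho N\delta$. The gradient in $Y_0$ is $\langle\phi\rangle_1-\langle\phi\rangle_0$, where $\phi$ is the feature map of $Y_0$. This is a martingale increment, so its second moment equals
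$$2N\big[t\,\partial_tu+h_0\cdot\nabla u\big]_{(t,h_0)}^{(t,h_1)}.$$

Write $\omega=\omega_{3\delta}(t,h)$. By monotonicity and (3), for every $\sigma\in[\delta,2\delta]$,
$$\begin{aligned}\partial_tu(t,h_1)-\partial_tu(t,h_0)&\le\partial_tu(t,h+\sigma I)-\partial_tu(t,h-\sigma I)\\&\le C\big(\omega+V(t,h+\sigma I)+V(t,h-\sigma I)\big).\end{aligned}$$
Apply (4) at $h\pm\sigma I$ and average over $\sigma$. We have $\omega_\delta(t,h\pm\sigma I)\le\omega$, and the average of $\partial_I^2u(t,h\pm\sigma I)$ is at most $\rho/\delta$. So the left side is at most $C(\omega+(N\delta^2)^{-1})$. It follows that
$$\operatorname{Var}D\le\frac{C}{N\delta^2}\Big(\omega+\delta+\frac1{N\delta^2}\Big).$$
Insert this in (6) and use $2ab\le a^2+b^2$. ∎

## 4. A comparison theorem

Let $\gamma\in\{1,2\}$, $\kappa\ge N^{-1/2}$ and $L\ge1$. We use three hypotheses.

**(V)** For $t\le M$, $0<\delta\le1$ and $h\pm3\delta I\in\Omega$,
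$$V\le C\big(\kappa^2\partial_I^2u+\omega_{3\delta}^2+\delta^2+(\kappa/\delta)^{2\gamma}\big).$$

**(S)** For $y,y'\in\Omega$,
$$\psi(y')\ge\psi(y)+\nabla\psi(y)\cdot(y'-y)+\tfrac1{2L}|\nabla\psi(y')-\nabla\psi(y)|^2.$$

**(F)** On $[0,M]\times\Omega$, with $q=\nabla u(t,h)$,
$$|q-\nabla\psi(h+t\nabla H(q))|^2\le C(V+N^{-1}).$$

By Proposition 7, (V) always holds with $\gamma=1$ and $\kappa=K+N^{-1/2}$. Under (P), it holds with $\gamma=2$ and $\kappa=N^{-1/2}$.

**Proposition 8.** *Assume (V), (S) and (F).*

- *If $\gamma=1$, then $u-f\le C\kappa\log(2+1/\kappa)$ on $[0,M]\times B_M$.*
- *If $\gamma=2$, then $u-f\le C\kappa$ on that set, and $\sup_{t\le M}\int_{B_M}(u-f)_+\,dh\le C\kappa^{4/3}$.*

*Proof.* Since $u-f\le c_0M$, we may assume $\kappa\le1/(2L)$.

**Step 1: the comparison function.** Following the method of smooth convex interpolation [11], define
$$J(z)=\max_{y\in\Omega}\Big\{z\cdot y-\psi(y)+\frac{|z-\nabla\psi(y)|^2}{2L}\Big\}.$$
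The function $J(z)-|z|^2/(2L)$ is convex. By (S),
$$J(\nabla\psi(y))=\nabla\psi(y)\cdot y-\psi(y)\qquad(y\in\Omega). \tag{7}$$
Thus Lemma 4 applies to $J$.

Fix $T\in(0,M]$ and $\lambda_*\in[\kappa,1/(2L)]$. For $t\in[0,T]$, put
$$\lambda(t)=\lambda_*+\frac{T-t}{2LM}\in[\kappa,1/L].$$
We use a time-dependent version of the Lasry–Lions regularization [9]. (For uniformly convex Hamiltonians, sup-convolution is also used in the sharp vanishing-viscosity bounds of [10].) Set
$$\begin{aligned}v(t,y)&=\max_{z\in B_\rho}\Big\{z\cdot y-J(z)+tH(z)+\frac{\lambda(t)}2|z|^2\Big\},\\ g(t,h)&=\min_{y\in\mathcal S}\Big\{v(t,y)+\frac{|h-y|^2}{2\lambda(t)}\Big\}.\end{aligned}$$
Since $\lambda$ is affine and positive, $v$ and $g$ are jointly convex and continuous. The definitions give
$$f_J\le g\le f_J+\rho^2\lambda/2, \tag{8}$$
$$g(t,h+\sigma I)+g(t,h-\sigma I)-2g(t,h)\le d\sigma^2/\lambda(t). \tag{9}$$
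At $t=0$, the expression defining $v$ is concave in $z$. The minimax theorem therefore gives $g(0,\cdot)=f_J(0,\cdot)$. By the definition of $J$,
$$g(0,y+\eta)\le\psi(y)+\nabla\psi(y)\cdot\eta+\tfrac L2|\eta|^2\qquad(y\in\Omega,\ \eta\in\mathcal S). \tag{10}$$

**Step 2: barriers.** Let $\beta(x)=\log(1+1/x)$ if $\gamma=1$, and $\beta(x)=1/x$ if $\gamma=2$. In both cases $|\beta'|$ is decreasing, $\beta''(x)\le2|\beta'(x)|/x$, and $|\beta'(x/2)|\le4|\beta'(x)|$.

For constants $\epsilon\in(0,1/12]$ and $C_1>0$ chosen below, define
$$\Xi(h)=\epsilon^{-3}\kappa^\gamma\operatorname{tr}\beta(h),\qquad \mu(t)=(\kappa/\lambda(t))^{\gamma/(\gamma+1)},$$
$$\xi(t,h)=\big(\operatorname{tr}h-M-d-(c_0+1)(T-t)\big)_+,$$
$$\Phi=u-\Xi-\xi^2-C_1\int_0^t\mu^2.$$
Here $\Xi=+\infty$ at singular matrices. We claim that
$$\Phi\le g\quad\text{on }[0,T]\times\Omega. \tag{11}$$

Suppose instead that $\Phi-g$ has a positive maximum at $(t,h)$. Then $h$ is positive definite. Since $u\le\psi+c_0t$ and $g\ge\psi$ on $\Omega$, we have $t>0$ and $\xi^2\le c_0M$. In particular $\operatorname{tr}h\le5dc_0M$, so $h$ is an interior point of $\Omega$.

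Let $\ell$ be the least eigenvalue of $h$, and put
$$\Gamma=-\nabla\Xi(h)\in\mathcal S_+,\qquad s=\epsilon^{-3}\kappa^\gamma|\beta'(\ell)|\le|\Gamma|.$$
Since $\ell\le C$,
$$(\kappa/\ell)^\gamma\le C\epsilon^3s. \tag{12}$$
In (12) and in Steps 3 and 4, constants do not depend on $\epsilon$, $C_1$, $T$ or $\lambda_*$.

**Step 3: the variance at the maximum.** By maximality, (9), and the bounds on $\beta$, for $|\sigma|\le\ell/2$ we have
$$u(t,h+\sigma I)+u(t,h-\sigma I)-2u(t,h)\le C\sigma^2(1/\lambda+s/\ell).$$
The left side is a nonnegative convex function of $\sigma$ with derivative $\omega_\sigma$. Take $\delta=\min(\mu\lambda,\epsilon\ell)$. Letting $\sigma\to0$, and then taking $\sigma=6\delta$, gives
$$\partial_I^2u\le C(1/\lambda+s/\ell),\qquad \omega_{3\delta}\le C(\mu+\epsilon s).$$
We also have $\delta\le\mu\le 1$ and $\kappa^2/\lambda\le\mu^2$. By (12) and the definition of $\mu$,
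$$\kappa^2/\ell\le C\epsilon^3s,\qquad(\kappa/\delta)^\gamma\le\mu+C\epsilon s.$$
Hypothesis (V) now yields
$$V(t,h)\le C(\mu^2+\epsilon^2s^2). \tag{13}$$

**Step 4: the contradiction.** Let $q=\nabla u(t,h)$. The derivatives of $\Phi$ at $(t,h)$ are
$$b:=\partial_t\Phi=\partial_tu-2(c_0+1)\xi-C_1\mu^2,\qquad z:=\nabla\Phi=q+\Gamma-2\xi I.$$
For any $y'\in\mathcal S$, maximality and the convexity of $g$ along the segment from $(t,h)$ to $(0,y')$ give
$$g(0,y')\ge g(t,h)-tb+z\cdot(y'-h). \tag{14}$$
This is valid also when $t=T$.

Put $y=h+t\nabla H(q)\in\Omega$ and $\hat q=\nabla\psi(y)$. Apply (14) and (10) with $y'=y+(z-\hat q)/L$ to get
$$g(t,h)-tb+tz\cdot\nabla H(q)+\frac{|z-\hat q|^2}{2L}\le\psi(y).$$
On the other hand, (7) and (8) give
$$g(t,h)\ge\psi(y)-t\hat q\cdot\nabla H(q)+tH(\hat q).$$
Combine these inequalities and expand $H(\hat q)$ around $q$:
$$b\ge H(q)+(z-q)\cdot\nabla H(q)+\frac{|z-\hat q|^2}{2Lt}-C|\hat q-q|^2. \tag{15}$$

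Because $\Gamma$ and $\nabla H(q)$ belong to $\mathcal S_+$, we have $(z-q)\cdot\nabla H(q)\ge-2c_0\xi$. Moreover,
$$s^2\le3|z-\hat q|^2+3|\hat q-q|^2+12d\xi^2.$$
Let $a=(2Ldc_0M)^{-1}$. Since $\xi\le c_0M$,
$$\frac{|z-\hat q|^2}{2Lt}\ge a|z-\hat q|^2\ge\frac a3s^2-a|\hat q-q|^2-2\xi.$$
Insert these bounds in (15). The terms in $\xi$ cancel. By (3), (F), (13) and $N^{-1}\le\mu^2$,
$$C_1\mu^2\le C(V+N^{-1})-\frac a3s^2\le C\mu^2+\Big(C\epsilon^2-\frac a3\Big)s^2.$$
Choose $\epsilon$ so that the last coefficient is negative, and then choose $C_1>C$. This is a contradiction, so (11) holds.

Evaluating (11) at time $T$, we obtain, for positive definite $h\in B_{M+d}$,
$$u(T,h)\le g(T,h)+C\kappa^\gamma\operatorname{tr}\beta(h)+C\begin{cases}\kappa\log(1/\lambda_*),&\gamma=1,\\ \kappa^{4/3}\lambda_*^{-1/3},&\gamma=2.\end{cases} \tag{16}$$

**Step 5: the uniform bounds.** For $h\in B_M$, apply (16) at $h+\kappa I$ with $\lambda_*=\kappa$. We have $u(T,h)\le u(T,h+\kappa I)$. By (8) and Lemma 4,
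$$g(T,h+\kappa I)\le f_J(T,h)+C\kappa\le f(T,h)+C\kappa.$$
Both uniform bounds follow.

**Step 6: the integral bound.** Let $\gamma=2$, and consider the closed contact set
$$\mathcal G(\lambda_*)=\{h\in\mathcal S:g(T,h)=f_J(T,h)\}.$$
For $y\in B_M$, choose a maximizer $z(y)$ in $v(T,y)$, and put $h(y)=y+\lambda_*z(y)$. Then
$$g(T,h(y))\le v(T,y)+\lambda_*|z(y)|^2/2\le f_J(T,h(y)),$$
so $h(y)\in\mathcal G(\lambda_*)$.

Since $z(y)$ is a subgradient of the convex function $v(T,\cdot)$, we have $|h(y)-h(y')|\ge|y-y'|$. The image of $B_M$ under this map therefore has outer measure at least $|B_M|$. It lies in the $\rho\lambda_*$-neighbourhood of $B_M$, which has measure at most $|B_M|+C\lambda_*$. Hence
$$|B_M\setminus\mathcal G(\lambda_*)|\le C\lambda_*.$$

Consider the values $\lambda_j=2^{-j}/(2L)$, $j\ge0$, that are at least $\kappa$. The points of $B_M$ that lie in no $\mathcal G(\lambda_j)$, or have least eigenvalue $\ell(h)<\kappa$, form a set of measure at most $C\kappa$. By Step 5, they contribute at most $C\kappa^2$ to the integral.

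Classify the remaining points by the least $j$ with $h\in\mathcal G(\lambda_j)$. The $j$th class has measure at most $C\lambda_j$. On it, (16) and Lemma 4 give
$$u-f\le C\kappa^{4/3}\lambda_j^{-1/3}+C\kappa^2/\ell(h).$$
Since $|\{h\in B_M:\ell(h)<x\}|\le Cx$, we conclude that
$$\int_{B_M}(u-f)_+\,dh\le C\kappa^{4/3}\sum_j\lambda_j^{2/3}+C\kappa^2\log(1/\kappa)\le C\kappa^{4/3}.\qquad∎$$

## 5. Proofs of the error bounds

### Theorem 1(a),(b)

By Lemma 3 and Propositions 7 and 8, it suffices to verify (P), (S) and (F). Here $x_i$ denotes the $i$th row of $x$. We write $\psi=N^{-1}\sum_i\psi^{(i)}$, where $\psi^{(i)}$ is the unnormalized free energy of row $i$ at $t=0$.

**Proof of (P).** Let $X^i$ be $X$ with row $i$ independently resampled, and put $v_i=\phi(X^i)-\phi(X)$. Then
$$v_i\cdot v_j=2\big[k(X^i,X^j)-k(X^i,X)-k(X,X^j)+k(X,X)\big].$$
Changing one row changes $R$ by $O(1/N)$. For $i\ne j$ the two changes add exactly, because $(X^i-X)^\top(X^j-X)=0$. Taylor's formula therefore gives $|v_i|^2\le C$, and $|v_i\cdot v_j|\le C/N$ for $i\neq j$.

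Condition on $X$ and the resampled rows. The variables $\eta_i=e^{v_i\cdot G-|v_i|^2/2}-1$ are centred, with Gram matrix $(e^{v_i\cdot v_j}-1)_{ij}$. Its absolute row sums are at most $C$, and hence so is its operator norm.

Let $\bar\chi(X)=\mathbb E[\chi(Y)\mid X]$. The Gaussian shift formula gives
$$\bar\chi(X^i)-\bar\chi(X)=\mathbb E_G\big[(\chi(Y)-\bar\chi(X))\eta_i\big].$$
The bound on the Gram matrix then implies
$$\sum_i\big(\bar\chi(X^i)-\bar\chi(X)\big)^2\le C\operatorname{Var}(\chi(Y)\mid X).$$
By the Efron–Stein and Gaussian Poincaré inequalities,
$$\operatorname{Var}\chi(Y)\le C\,\mathbb E\operatorname{Var}(\chi(Y)\mid X)\le C\,\mathbb E|\nabla\chi(Y)|^2.$$

**Proof of (S).** By (1), $\nabla^2\psi^{(i)}(y)[e,e]=2\mathbb E\operatorname{tr}(eS_yeS_y)$, where $S_y$ is the posterior covariance of row $i$. For $y\in\Omega$, the posterior density of that row relative to its prior lies in $[\zeta^{-1},\zeta]$. Here $\zeta=e^{C(1+|U|)}$, and $U$ is a standard Gaussian vector in $\mathbb R^d$. Hence $\zeta^{-1}S_0\le S_y\le\zeta S_0$.

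The map $S\mapsto\operatorname{tr}(eSeS)$ is nondecreasing on positive semidefinite matrices. Taking expectations and summing over $i$ gives
$$C^{-1}\nabla^2\psi(0)\le\nabla^2\psi(y)\le C\nabla^2\psi(0),\qquad |\nabla^2\psi(0)|\le C.$$
Put $E=\nabla^2\psi(0)[y'-y,y'-y]$. Integrating along the segment from $y$ to $y'$, we get
$$\psi(y')-\psi(y)-\nabla\psi(y)\cdot(y'-y)\ge E/C,\qquad|\nabla\psi(y')-\nabla\psi(y)|^2\le CE.$$
This proves (S).

**Proof of (F).** We use a cavity interpolation in the style of Talagrand, as in [7]. Fix $(t,h)$, $q=\nabla u(t,h)$ and $y=h+t\nabla H(q)$. For a row $i$, let $r_i=x_i^\top x_i'$ and $R^i=R-r_i/N$. Interpolate between $k_1=k_{t,h}$ and
$$k_0=N\big(tH(R^i)+h\cdot R^i\big)+y\cdot r_i.$$
The kernel $k_0$ describes a channel in which row $i$ is observed separately from the others. Thus $\mathbb E\langle r_i\rangle_0=\nabla\psi^{(i)}(y)$. Taylor's formula gives
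$$|\dot k|\le C(|R-q|+N^{-1})\le C.$$

Let $V_\theta=\mathbb E\langle|R-q|^2\rangle_\theta$. By (1), $|V_\theta'|\le CV_\theta$, so $V_\theta\le CV_1=CV$. Applying (1) to the entries of $r_i$ gives
$$|\mathbb E\langle r_i\rangle_1-\nabla\psi^{(i)}(y)|\le C(\sqrt V+N^{-1}).$$
Sum over $i$ and divide by $N$. ∎

### Theorem 2

The inequality $u\ge f$ is Lemma 3.

**Proof of (a).** We may assume $\kappa\le1/2$. By [1, Proposition 4.3], $f$ solves the equation almost everywhere and $\partial_1\partial_2f\ge0$. So $u-f$ solves a transport equation whose vector field $(\partial_2f,\partial_1u)$ is bounded and nonnegative, with nonnegative divergence. The resulting $L^1$ estimate [1, Section 5.1] gives
$$\int_{B_M}|u-f|(t,h)\,dh\le\int_0^t\!\int_{\Omega/2}|\partial_tu-H(\nabla u)|\le C\int_0^t\!\int_{\Omega/2}V.$$

Fix a time. On each line parallel to $I$, the function $\mathbf 1_\Omega\,\partial_I^2u$ has integral at most $C$. Let $\mathcal M(h)$ be its one-dimensional Hardy–Littlewood maximal function along that line. Then $\partial_I^2u\le\mathcal M$ and $\omega_\delta\le2\delta\mathcal M$.

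Apply (4) with $\delta=\min\{\ell(h),\sqrt{\kappa/(1+\mathcal M(h))}\}$, and use $V\le C$. This gives
$$V\le C\min\{1,\ \kappa(1+\mathcal M+1/\ell)\}.$$
By the weak $(1,1)$ inequality, $1+\mathcal M+1/\ell$ exceeds $x$ on a subset of $\Omega/2$ of measure at most $C/x$. Hence $\int_{\Omega/2}V\le C\kappa\log(1/\kappa)$.

**Proof of (b).** We verify (S) and (F), and apply Proposition 8 with $\gamma=1$. Hypothesis (S) follows by integrating $0\le\psi_a''\le L$ in each variable.

For (F), let $q=\nabla u(t,h)$, $y_1=h_1+tq_2$ and $\hat q_1=\psi_1'(y_1)$. The tangent plane of $u$ at $(t,h)$ lies below $\psi$ at time zero. With (3), this gives
$$u(t,h)\le q\cdot h-\psi^*(q)+tq_1q_2+CV.$$
Compare this with $u\ge f$, using $z=(\hat q_1,q_2)$ in the Hopf formula. We get
$$\psi_1^*(q_1)+\psi_1(y_1)-q_1y_1\le CV.$$
By monotonicity, $q_1\ge\psi_1'(0)\ge\hat q_1-Ly_1$. So $y_1+(q_1-\hat q_1)/L$ is nonnegative and may be used in the supremum defining $\psi_1^*(q_1)$. This bounds the left side below by $(q_1-\hat q_1)^2/(2L)$. The second coordinate is treated in the same way.

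**Proof of (c).** The feature map is $C$-Lipschitz on $\{|x|^2\le\rho N\}$. So (P) follows by tensorizing the Poincaré inequalities for $X$ and $G$. Proposition 8 now applies with $\gamma=2$ and $\kappa=N^{-1/2}$.

The uniform measure on the sphere of radius $\sqrt r$ in $\mathbb R^r$, $r\ge4$, has Poincaré constant $r/(r-1)$. At $t=0$ its posterior is an exponential tilt. By symmetry, the posterior variance in each direction orthogonal to the tilt is at most $r/(r-1)$. In the tilt direction, the density is proportional to $e^{cx}(1-x^2/r)^{(r-3)/2}$. This density is $(r-3)/r$-strongly log-concave, so its variance is at most $4$. Thus $\psi_a''\le32n_a/N\le C$, and (c) applies. ∎

## 6. Optimality: proof of Theorem 1(c)

Let $W$ be the noise in the observation of $\phi_0(X)$, and put $\Delta=\phi_0(X)-\langle\phi_0\rangle$. Gaussian integration by parts, followed by conditioning on $Y$, gives
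$$\mathbb E\big[(W\cdot\phi_0(X))|\Delta|^2\big]=-2\sqrt{2t}\,\mathbb E\big[\phi_0(X)\cdot\Sigma_0\Delta\big]=-2\sqrt{2t}\,\mathbb E|\Sigma_0|^2.$$
The left side is $O(N^{3/2})$, because $|\phi_0|^2\le c_0N$. By (2),
$$\partial_t^2u\le C\sqrt{N/t}.$$

Suppose the derivative of the convex function $f(\cdot,h)$ jumps by $j>0$ at $t$. For $0<\sigma\le t/2$, the last bound and Lemma 3 give
$$\begin{aligned}2u(t,h)&\ge u(t+\sigma,h)+u(t-\sigma,h)-C_t\sqrt N\sigma^2\\&\ge2f(t,h)+j\sigma-C_t\sqrt N\sigma^2-C_t/N.\end{aligned}$$
Take $\sigma=j/(2C_t\sqrt N)$. For large $N$ we obtain $u-f\ge cN^{-1/2}$ with $c>0$. Part (a) gives the matching upper bound.

It remains to exhibit such a jump. In Chen's model, take $n_1=n_2=N$. Let all entries be independent, equal to $+1$ or $-1$ with probability $\theta/2$ each, and zero otherwise, where $\theta=1/100$. The entropy $S$ of one entry is less than $1/4$. We have
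$$f(t,0)=\max_{z_1,z_2\ge0}\{tz_1z_2-\psi_1^*(z_1)-\psi_1^*(z_2)\}. \tag{17}$$
Here $\psi_1(0)=\psi_1'(0)=0$, $\psi_1''(0)=2\theta^2$ and $\psi_1''\le2$. Moreover, $\theta y-\psi_1(y)$ is the mutual information of the scalar channel, so it is at most $S$. Consequently
$$\psi_1^*(z)\ge\frac{z^2}4,\qquad\psi_1^*(\theta)\le S,\qquad\psi_1^*(z)\ge(1-o(1))\frac{z^2}{4\theta^2}\quad(z\downarrow0).$$

Let $t_c=\sup\{t:f(t,0)=0\}$. The first two bounds give
$$\frac12\le t_c\le\frac{2S}{\theta^2}<\frac1{2\theta^2}.$$
Fix $t_1\in(t_c,1/(2\theta^2))$. By the third bound, there is $r_0>0$ such that the expression in (17) is nonpositive for $|z|\le r_0$ and $t\le t_1$.

For $t\in(t_c,t_1)$, every maximizer therefore satisfies $t_1z_1z_2\ge|z|^2/4\ge r_0^2/4$. Since $z_1z_2$ is a subgradient of $f(\cdot,0)$ at $t$, the right derivative at $t_c$ is at least $r_0^2/(4t_1)$. The left derivative is zero. ∎

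In this example, $Nu(t_c,0)$ is the Kullback–Leibler divergence of the spiked matrix from pure noise. It is therefore of exact order $\sqrt N$ at the threshold.
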